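\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Heisenberg homology in genus one]
{Faithfulness of Heisenberg homology for mapping class groups of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\hal}{\widehat{\alpha}}
\newcommand{\hbe}{\widehat{\beta}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\sq}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
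\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\maketitle
{\small
\tableofcontents
}

We prove that the mapping class group $\Ga_n$ of a torus with one boundary
component and $n$ marked points acts faithfully on the second relative homology
of a Heisenberg cover of the configuration space of two ordered points.
This holds for every $n$. The deck group $H$ is a lattice in the
five-dimensional Heisenberg group, and the homology is a free $\Z[H]$-module of
rank $(n+2)(n+3)$. We also show that the twisted intersection pairing on this
cover decides whether an arc can be moved off a simple loop, which is the
genus one form of Bigelow's Key Lemma.

Mapping classes act on $H$ as well as on the homology, so the representation is
{\em twisted}, that is, semilinear over $\Z[H]$. It can be untwisted in two ways.
The Schr\"odinger representation gives a faithful projective action by bounded
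operators on $L^2(\R^2)^{(n+2)(n+3)}$. The finite quotients of $H$ give an
asymptotically faithful sequence of integral representations, in which the
number of configuration points stays equal to two.

Every mapping class group of an orientable genus one surface with boundary embeds
in some $\Ga_n$. Without boundary, a subgroup of finite index does.

\medskip
{\bf Homological representations.}
Lawrence \cite{L} represented braid groups on the homology of abelian covers of
configuration spaces of a punctured disc. Bigelow \cite{B2} and Krammer \cite{K}
proved that two points suffice for faithfulness. The linearity of the mapping
class groups of punctured spheres and of the closed surface of genus two follows
\cite{BB}. In genus one, the groups with at most three boundary components and
punctures in total are linear, by comparison with the Artin groups of types
$A_3$ and $D_4$ \cite{S}.

In positive genus an abelian cover does not record how often one configuration
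point turns around another. An and Ko \cite{AK} therefore used two-step
nilpotent covers to extend the Lawrence representations to surface braid groups.
Blanchet, Palmer and Shaukat \cite{BPS} used Heisenberg covers for the full
mapping class groups. They proposed to approach linearity in two steps: first
prove that the action on Heisenberg homology is faithful, by showing that the
intersection form detects geometric intersections, and then find a finite
dimensional representation of the deck group which keeps it faithful.
The general construction of Palmer and Souli\'e \cite{PS} allows ordered
configurations and any term of the lower central series.

The closest results are due to Detcherry and Martel \cite{DM}. They showed that
detection of intersections implies faithfulness, and that in large genus
detection fails for one configuration point or for a finite center. They also
proved that Heisenberg homology is faithful on a subgroup isomorphic to a
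planar pure braid group. If the number of points is allowed to grow, no cover is
needed to separate mapping classes \cite{M}. We know of no earlier proof that a
fixed number of points and a nilpotent cover give faithful representations for
infinitely many surfaces of positive genus.

\medskip
{\bf The method.}
As in \cite{B2}, we look for an extremal monomial of the pairing whose terms all
have one sign. On a torus there are two new difficulties.

First, the planar argument needs all punctures to have positive weight. We
arrange this by ordering the two points. Their configuration space is the
complement of an effective divisor in a product of two tori, and the center of
$H$ counts intersections with this divisor.

Second, after lifting to the plane, each point winds around all the lattice
translates of the other one. We show that on an extremal translate of the loop
the contributions of the lattice vectors $\la$ and $-\la$ cancel
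(Lemma \ref{TRANS}). What remains is a problem about one arc in the plane.
It is solved in Section \ref{PLANE} by a quantitative version of Bigelow's
argument. The theorem of Bigelow and Krammer itself is not used.

\medskip
{\bf What remains open.}
We carry out the first of the two steps above in genus one only, and for the
cover just described. The covers in \cite{AK,BPS} have smaller deck groups and
give the boundary a negative weight. Our proof does not apply to them.
We do not carry out the second step, so the linearity of $\Ga_n$ over a field is
not proved here.

\medskip
\section{Heisenberg covers}

Let $\La=\Z^2\subset\R^2=\C$ and $T=\C/\La$. Fix a set
$Q=\{p_0,\ldots,p_n\}$ of $n+1\ge 1$ points of $T$, and let $\hQ$ be its
preimage in $\C$. Let $U$ be a small closed disc centered at $p_0$ and containing
no other point of $Q$. We put
$$
S=T\setminus(Q\cup \operatorname{int}U).
$$
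The {\bf mapping class group} $\Ga=\Ga_n$ consists of the isotopy classes of the
diffeomorphisms of $T$ which preserve $Q$ and are the identity on $U$. All
isotopies are fixed on $U\cup Q$.

Choose $x_0\in\partial U$ and a point $y_0$ on the open radius from $x_0$ to
$p_0$. Set
\begin{align*}
\cC\ &=\ \{(x,y)\ \mid\ x\in S,\ y\in T\setminus Q,\ x\ne y\},\\
\cC_0\ &=\ \{(x,y)\in\cC\ \mid\ x=x_0 \hbox{\ or\ } y=y_0\},
\end{align*}
and $G=\pi_1(\cC,(x_0,y_0))$. The projection $(x,y)\mapsto x$ is the restriction
to $S$ of the Fadell--Neuwirth bundle. Hence $\cC$ is homotopy equivalent to the
space of ordered pairs of distinct points of $T\setminus Q$.

\smallskip
{\bf The deck group.}
We write $w(\ell,z)$ for the winding number of a plane loop $\ell$ around a point
$z$. Let $G_0$ be the kernel of the surjection
$G\to\pi_1(T\times T)=\La^2$. A loop $\ga$ in $\cC$ which is contractible in
$T\times T$ lifts to a loop $(x,y)$ in $\C^2$. Its {\bf exponent} is
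\begin{equation}\label{expo}
e(\ga)\ =\ \sum_{p\in\hQ}w(x,p)+\sum_{p\in\hQ}w(y,p)+
\sum_{\la\in\La}w(y-x,\la).
\end{equation}
The sums are finite. They do not depend on the lift and do not change under free
homotopies of $\ga$. Thus $e:G_0\to\Z$ is a homomorphism invariant under
conjugation by $G$. It takes the value $1$ when $y$ makes a small positive turn
around $p_0$.

\begin{definition}
The {\bf Heisenberg cover} $\tC\to\cC$ is the regular cover with the deck group
$H=G/\ker e$. We denote by $q\in H$ the class of the loops of exponent $1$.
\end{definition}

So $q$ is central of infinite order and $H/\lan q\ran=\La^2$. The commutator of
elements lying over $(u,v)$ and $(u',v')$ has the exponent
\begin{equation}\label{comm}
(n+1)\det(u,u')+(n+1)\det(v,v')+\det(v-u,v'-u').
\end{equation}
Indeed, take two loops in $T$ of classes $u,u'$. A plane chain bounded by the
lift of their commutator projects to a $2$-cycle of degree $\det(u,u')$ in $T$.
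This degree is the sum of the winding numbers over any $\La$-orbit missing the
lift. The skew form (\ref{comm}) is the tensor product of $\det$ with the
invertible matrix
$\left(\begin{smallmatrix}n+2&-1\\-1&n+2\end{smallmatrix}\right)$.
Therefore $H$ is a lattice in the real Heisenberg group $H_\R$ of dimension five.

\smallskip
{\bf The module.}
Let $\tC_0$ be the preimage of $\cC_0$. We fix a base point of $\tC$ over
$(x_0,y_0)$ and consider the left $\Z[H]$-module
$$
M\ =\ H_2(\tC,\tC_0;\Z).
$$

\begin{proposition}\label{MODULE}
i) The group $\Ga$ acts on $H$ by automorphisms fixing $q$. It acts on $M$ so
that $f(hm)=f(h)f(m)$ for $h\in H$, $m\in M$.

ii) The module $M$ is free of rank $N=(n+2)(n+3)$. The other homology groups of
$(\tC,\tC_0)$ vanish.
\end{proposition}

{\em Proof.} The number $e(\ga)$ is the intersection number of a disc in $\C^2$
spanning the lift of $\ga$ with the union of the complex lines
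$$
\{x=p\},\quad \{y=p\},\quad \{y-x=\la\}\qquad(p\in\hQ,\ \la\in\La).
$$
Let $f$ represent a mapping class and let $\widehat f$ be its lift to $\C$.
Then $\widehat f\times\widehat f$ preserves the orientation of $\C^2$ and
permutes these lines together with their orientations. Hence $f\times f$
preserves $e$. It has a unique lift to $\tC$ fixing the base point. This lift
preserves $\tC_0$, and isotopies lift too. This gives (i).

The bundle $\cC\to S$ has the section $y=y_0$, and $\cC_0$ is the union of this
section with the fiber $F$ over $x_0$. The relative Leray--Serre spectral
sequence with local coefficients begins with
$$
E^2_{rs}=H_r\bigl(S,x_0;\,H_s(F,y_0;\Z[H])\bigr).
$$
The homology of a wedge of $k$ circles relative to its vertex, with any local
coefficients, is the sum of $k$ copies of the coefficient module, placed in
degree one. Up to homotopy, $S$ and $F$ are wedges of $n+2$ and $n+3$ circles.
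This gives (ii).
\sq

\section{The pairing}

A {\bf simple loop} is a path $\be:[0,1]\to S$ from $x_0$ to $x_0$ which is a
smooth embedding on $(0,1)$, is transverse to $\partial U$ at its ends, and meets
$U$ only there. Push the closed curve $\be$ slightly off itself, to the side on
which $U$ lies. The new curve crosses the radius through $y_0$ near $x_0$. Joining
it to $y_0$ along this radius, we obtain a loop $\be'$ based at $y_0$ and
disjoint from $\be$. The square
$$
\be\times\be':[0,1]^2\to\cC
$$
has its boundary in $\cC_0$. Its lift starting at the base point defines a class
$[\be]\in M$, independent of the choice of the parallel copy. By construction,
\begin{equation}\label{natural}
f[\be]=[f(\be)]\quad\hbox{for}\quad f\in\Ga.
\end{equation}

An {\bf arc} is a smooth proper embedding $\al:\R\to T\setminus Q$ whose
intersection with $U$ consists of at most two radii, different from the radius
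through $y_0$. We write $\bar\al$ for the same arc with the opposite
orientation. The {\bf triangle} of $\al$ is
$$
\Delta_\al=\{(\al(s),\al(s'))\ \mid\ s<s'\}\cap\cC.
$$
It is a contractible oriented surface, closed in $\cC$ and disjoint from
$\cC_0$. Choose a lift $\widetilde\Delta_\al$ to $\tC$. Its translates form a
locally finite family, and each of them has a well-defined intersection number
with any class in $M$. We set
$$
\lan\al,m\ran\ =\ \sum_{h\in H}\,(h\widetilde\Delta_\al\cdot m)\,h\ \in\ \Z[H].
$$

This {\bf pairing} is $\Z[H]$-linear in $m$. Another choice of the lift
multiplies it on the right by an element of $H$. Since a diffeomorphism isotopic
to the identity acts trivially on $H$ and $M$, the vanishing of $\lan\al,m\ran$
depends only on the isotopy class of $\al$. Clearly,
\begin{equation}\label{disjoint}
\lan\al,[\be]\ran=\lan\bar\al,[\be]\ran=0\quad\hbox{if}\quad
\al\cap\be=\emptyset.
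\end{equation}
The next two sections prove the converse, up to isotopy.

\medskip
\section{Plane arcs}\label{PLANE}

In this section $P\subset\C$ is a closed discrete set,
$I\subset\C\setminus P$ is a compact vertical segment, and
$\al:\R\to\C\setminus P$ is an injective smooth immersion. We assume that $\al$
meets $I$ in finitely many points
$$
z_i=\al(s_i),\qquad s_1<\cdots<s_r,\quad r\ge1,
$$
that they are interior to $I$, and that $\al$ is horizontal near each of them.

Let $\ell_{ij}$ be the loop going from $z_i$ to $z_j$ along $\al$ and returning
along $I$. We set
$$
a_i=\sum_{p\in P}w(\ell_{1i},p),\quad\hbox{so that}\quad
a_j-a_i=\sum_{p\in P}w(\ell_{ij},p).
$$

We will use the {\bf secant angle} from Hopf's proof of the Umlaufsatz \cite{H}.
It is a continuous function $\theta(s,s')$ on the half-plane $s\le s'$ such that
$\pi\theta(s,s')$ is an argument of $\al(s')-\al(s)$ for $s<s'$ and of the
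tangent vector $\dot\al(s)$ for $s=s'$. Put
$$
\theta_{ij}=\theta(s_i,s_j),\qquad \mu_i=\theta_{ii}.
$$
Then $\theta_{ij}\in\frac12+\Z$ for $i<j$. The number $\mu_i$ is an integer, and
it is even exactly when $\al$ crosses $I$ from left to right at $z_i$.

If $\al$ is reversed, the order of the points $z_i$ is reversed. The new branch
of the angle can be chosen so that the numbers $\theta_{ij}$ and $\mu_i$ all
increase by $1$. The $a_i$ change by a common integer.

The following lemma adapts the argument with the infinite cyclic cover from the
proof of the Key Lemma in \cite{B2}.

\begin{lemma}\label{SPIRAL}
Let $i<j$ and $\theta_{ij}>\mu_i$. Then there is an index $k$ with $i<k\le j$
such that

i) $w(\ell_{ik},z)\ge0$ for every point $z$ not on $\ell_{ik}$;

ii) either $a_k\ge a_i+1$, or $\ell_{ik}$ is contractible in $\C\setminus P$.
\end{lemma}

{\em Proof.} We may assume that $z_i=0$. For $s_i<s\le s_j$, the formula
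$$
\zeta(s)=\log|\al(s)|+\sqrt{-1}\,\pi\,\theta(s_i,s)
$$
defines an injective lift of $\al$ under the exponential map. The component of
$I\setminus\{0\}$ containing $z_j$ has a lift $R$ passing through $\zeta(s_j)$.
It is a horizontal half-line at the height $\pi\theta_{ij}$, unbounded to the
left. The path $\zeta$ can meet $R$ only at the moments $s_{i+1},\ldots,s_j$.
Let $s_k$ be the first moment at which it does.

Take $\delta>0$ so small that the disc $|z|\le\delta$ misses $P$ and meets
$\al([s_i,s_k])$ only in an initial horizontal segment. Consider the following
closed curve. It starts on the line $\operatorname{Re}\zeta=\log\delta$ at the
height $\pi\mu_i$ and follows $\zeta$ up to $\zeta(s_k)$. Then it returns to this
line along $R$, and descends along the line to its starting point. By the choice
of $k$, it is a Jordan curve. It lies in the half-plane
$\operatorname{Re}\zeta\ge\log\delta$ and runs downward along the boundary,
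because $\theta_{ij}>\mu_i$. Hence it is the positively oriented boundary of a
closed topological disc $\Omega$.

The loop $\exp(\partial\Omega)$ differs from $\ell_{ik}$ only in the disc
$|z|\le\delta$. If $z$ is outside this disc and not on $\ell_{ik}$, then
$w(\ell_{ik},z)$ is the number of logarithms of $z$ lying in $\Omega$, by the
argument principle. As $\delta$ is arbitrarily small, we obtain (i).

In particular, $a_k\ge a_i$. If equality holds, then $\exp(\Omega)$ misses $P$.
So does the small disc, and $\ell_{ik}$ is contractible in $\C\setminus P$.
\sq

We introduce the {\bf weights}
\begin{equation}\label{weights}
E_{ii}=2a_i+\frac{\mu_i}{2},\qquad
E_{ij}=a_i+a_j+\frac{\theta_{ij}}{2}+\frac14\quad(i<j),
\end{equation}
and set $d=\max_i E_{ii}\in\frac12\Z$. Reversing $\al$ adds one and the same
element of $\frac12+\Z$ to all the weights.

\begin{proposition}\label{MAXIM}
Assume that no loop $\ell_{ij}$ with $i\ne j$ is contractible in $\C\setminus P$.
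Then $E_{ij}\le d$ for all $i\le j$. If $E_{ij}=d$, then $\mu_i=\mu_j$.
\end{proposition}

{\em Proof.} Suppose that the greatest of all the weights is attained at a pair
$i<j$. We claim that $\theta_{ij}<\mu_i$.

Otherwise $\theta_{ij}>\mu_i$, and Lemma \ref{SPIRAL} gives an index
$i<k\le j$ with $a_k\ge a_i+1$. Take $s$ slightly greater than $s_j$. The point
$z=\al(s)$ is not on $\ell_{ik}$. Along the part of $\ell_{ik}$ lying on $\al$,
the argument seen from $z$ changes by
$\pi\bigl(\theta(s_k,s)-\theta(s_i,s)\bigr)$. Along the straight part it changes
by less than $\pi$ in absolute value. Since $w(\ell_{ik},z)\ge0$, we get
$\theta(s_k,s)-\theta(s_i,s)>-1$. Letting $s$ tend to $s_j$,
$$
\theta_{kj}\ \ge\ \theta_{ij}-1.
$$
This includes the case $k=j$, in which the term $\frac14$ in (\ref{weights}) is
lost. In either case,
$$
E_{kj}-E_{ij}\ \ge\ 1-\frac12-\frac14\ >\ 0,
$$
which contradicts the choice of $(i,j)$. The claim follows.

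Applying it to the reversed arc, we also obtain $\theta_{ij}<\mu_j$. Thus
$\theta_{ij}+\frac12\le\min(\mu_i,\mu_j)$, and
$$
E_{ij}\ \le\ a_i+a_j+\frac{\min(\mu_i,\mu_j)}2\ \le\
\frac{E_{ii}+E_{jj}}2\ \le\ d.
$$
So the greatest weight is always $d$. If $E_{ij}=d$ for some $i<j$, then the last
chain applies to this pair and consists of equalities. Hence $\mu_i=\mu_j$.
\sq

\section{The nonvanishing}

We return to the torus. Let $\al$ be an arc and $\be$ a simple loop, meeting
transversely in a nonempty set. Fix a lift $\hal\subset\C$ of $\al$. It meets
only finitely many lifts of the open arc $\be((0,1))$. Order $\La$
lexicographically. Then exactly one lift $\hbe$ of this open arc satisfies
\begin{equation}\label{extremal}
\hal\cap\hbe\ne\emptyset,\qquad
\hal\cap(\hbe+\la)=\emptyset\quad\hbox{for all}\quad\la>0.
\end{equation}
We call it the {\bf extremal lift}. Let $z_1,\ldots,z_r$ be the points of
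$\hal\cap\hbe$, ordered along $\hal$. As above, $\ell_{ij}$ goes from $z_i$ to
$z_j$ along $\hal$ and returns along $\hbe$.

Both $\hal$ and $\hbe$ project injectively to $T$. Hence the function $y-x$ takes
no value in $\La\setminus\{0\}$ on $\hal\times\hal$ or on $\hbe\times\hbe$.
For any $i,j$, consider a loop going from $(z_1,z_1)$ to $(z_i,z_j)$ in
$\hal\times\hal$ and returning in $\hbe\times\hbe$. For $0\ne\la\in\La$, let
$g_\la(i,j)$ be the winding number of $y-x$ around $\la$ along this loop.
It does not depend on the choice of the two paths.

\begin{lemma}\label{TRANS}
For the extremal lift, $g_{-\la}(i,j)=-g_\la(i,j)$. In particular,
$$
\sum_{\la\ne0}g_\la(i,j)=0\quad\hbox{for all}\quad i,j.
$$
\end{lemma}

{\em Proof.} In each of the two products we can first go along the diagonal to
$(z_i,z_i)$, where $y-x$ is constant, and then move $y$ alone. Therefore
$$
g_\la(i,j)=w(\ell_{ij},z_i+\la).
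$$
Interchanging $x$ and $y$ rotates $y-x$ by the angle $\pi$, so
$g_{-\la}(i,j)=g_\la(j,i)$. It follows that
$$
g_{-\la}(i,j)=w(\ell_{ji},z_j+\la)=-w(\ell_{ij},z_j+\la).
$$
It suffices to treat $\la>0$. Then the connected set $\hbe+\la$ is disjoint from
$\hal$ by (\ref{extremal}), and it is disjoint from $\hbe$. So it misses
$\ell_{ij}$. It contains both $z_i+\la$ and $z_j+\la$, and the winding numbers of
$\ell_{ij}$ around these two points are equal.
\sq

\begin{theorem}\label{DETECT}
An arc $\al$ is isotopic to an arc disjoint from a simple loop $\be$ if and only
if
$$
\lan\al,[\be]\ran=\lan\bar\al,[\be]\ran=0.
$$
\end{theorem}

{\em Proof.} One implication is (\ref{disjoint}). For the other, assume that
$\al$ is transverse to $\be$, that the number of crossings is the least possible
in the isotopy class of $\al$, and that this number is positive. We will find a
nonzero coefficient in one of the two pairings. Choose $\hal,\hbe$ as in
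(\ref{extremal}).

No loop $\ell_{ij}$ with $i\ne j$ is contractible in $\C\setminus\hQ$. Otherwise
its projection would be contractible in $S$, and a lift of $\al\cap S$ to the
universal cover of $S$ would meet a lift of $\be((0,1))$ twice. By the bigon
criterion (\cite{FM}, Sections 1.2.4 and 1.2.7), $\al$ and $\be$ would bound an
embedded bigon in the interior of $S$. Pushing $\al$ across it would remove two
crossings.

\smallskip
{\bf Selecting a coset.}
Take $\be'$ close to $\be$. Every crossing of $\al$ with $\be$ has a neighboring
crossing of $\al$ with $\be'$, and $\al$ meets $\be'$ nowhere else. The triangle
$\Delta_\al$ meets the square $\be\times\be'$ transversely, at the pairs
$X=(z,z')$ such that $z\in\al\cap\be$ precedes $z'\in\al\cap\be'$ on $\al$. Thus
$$
\lan\al,[\be]\ran=\sum_X\epsilon_X h_X,\qquad \epsilon_X=\pm1,\quad h_X\in H.
$$
Up to a sign independent of $X$, the number $\epsilon_X$ is the product of the
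signs of the crossings $z$ and $z'$.

For two such points $X,Y$, let $\ga_{XY}$ be the loop going from $X$ to $Y$ in
the triangle and returning in the square. The deck transformation $h_Xh_Y^{-1}$
takes the beginning of a suitable lift of $\ga_{XY}$ to its end. Hence $h_X$ and
$h_Y$ lie in the same coset of $\lan q\ran$ exactly when $\ga_{XY}$ lifts to a
loop in $\C^2$. In this case
\begin{equation}\label{ratio}
h_Xh_Y^{-1}=q^{\,e(\ga_{XY})}.
\end{equation}

Let $z_i'\in\hal$ be the crossing with the lift of $\be'$ next to $z_i$. The
intersection points of the form
$$
X_{ij}=\hbox{the image of }(z_i,z_j')
$$
account for all the terms of the pairing in one coset of $\lan q\ran$. Indeed, a
loop from one of them to a point $Y$ closes up in $\C^2$ exactly when both
crossings forming $Y$, lifted to $\hal$, lie on $\hbe$ or next to it. We consider
this coset only.

\smallskip
{\bf Computing the exponents.}
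Let $\ga$ be the loop from $X_{ij}$ to $X_{kl}$. In the terms of (\ref{expo})
with $\la\ne0$, we may slide $\be'$ onto $\be$, because $y-x$ avoids
$\La\setminus\{0\}$ during this small homotopy. These terms add up to
$$
\sum_{\la\ne0}\bigl(g_\la(k,l)-g_\la(i,j)\bigr)=0
$$
by Lemma \ref{TRANS}.

The remaining terms are the linking numbers with the lines $\{x=p\}$, $\{y=p\}$
and $\{x=y\}$. They do not involve the translations. So they are unchanged if an
orientation-preserving diffeomorphism of $\C$ is applied to $x$, $y$ and $\hQ$
simultaneously. We choose it so that a compact subarc of $\hbe$ having all the
$z_i$ in its interior becomes a vertical segment $I$, the arc $\hal$ is
horizontal near the $z_i$, and the parallel copy is on the right of $I$. We may
take this copy to be vertical along $I$ and as close to $I$ as we wish. We are
now in the setting of Proposition \ref{MAXIM}, with $P$ the image of $\hQ$.

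The point $X_{ij}$ exists when $z_i$ precedes $z_j'$. This means that $i<j$, or
that $i=j$ and $\mu_i$ is even. Up to a common sign,
\begin{equation}\label{signs}
\epsilon_{X_{ij}}=(-1)^{\mu_i+\mu_j}.
\end{equation}

The vector $z_j'-z_i$ has positive real part. So the value of the secant angle
$\theta$ at the pair $(z_i,z_j')$ lies in the interval
$(2b_{ij}-\frac12,\,2b_{ij}+\frac12)$ for a unique integer $b_{ij}$. This value
is close to $\theta_{ij}$. Therefore
\begin{equation}\label{bij}
2b_{ii}=\mu_i,\qquad 2b_{ij}=\theta_{ij}\pm\frac12\quad(i<j).
\end{equation}
The part of $\ga$ in the square can be chosen along $I$ and its parallel copy.
On this part $y-x$ stays in the right half-plane. Hence
$w(y-x,0)=b_{kl}-b_{ij}$. There are no points of $P$ between $I$ and its copy, so
the first two sums in (\ref{expo}) are $a_k-a_i$ and $a_l-a_j$. Altogether,
\begin{equation}\label{eij}
e(\ga)=e_{kl}-e_{ij},\quad\hbox{where}\quad e_{ij}=a_i+a_j+b_{ij}.
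\end{equation}

\smallskip
{\bf The extremal coefficient.}
Reversing $\al$ keeps the extremal lift and changes $d$ by an element of
$\frac12+\Z$. So we may assume that $d$ is an integer, replacing $\al$ by
$\bar\al$ if necessary.

Take $i$ with $E_{ii}=d$. Then $\mu_i$ is even, the point $X_{ii}$ exists, and
$e_{ii}=d$. For any point $X_{kl}$, formulas (\ref{weights}), (\ref{bij}) and
Proposition \ref{MAXIM} give
$$
e_{kl}\ \le\ E_{kl}\ \le\ d.
$$
By (\ref{ratio}) and (\ref{eij}), this point contributes the same element of $H$
as $X_{ii}$ exactly when $e_{kl}=d$. In that case $E_{kl}=d$, so $\mu_k=\mu_l$
and the sign (\ref{signs}) is $+1$. All the terms contributing to this element of
$H$ have the same sign, and there is at least one of them. Hence
$\lan\al,[\be]\ran\ne0$.
\sq

{\bf An example.} Let $r=2$, and let $\hal$ cross $I$ to the right, turn left
around $c\ge1$ punctures and cross back. Then
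$$
\mu_1=0,\quad\mu_2=1,\quad\theta_{12}=\frac12,\quad a_1=0,\quad a_2=c.
$$
The sum $\sum(-1)^{\mu_i+\mu_j}q^{e_{ij}}$ equals $1-q^c$. Here
$d=2c+\frac12$, so the proof tells us to reverse the arc. Keeping the same
numbers $a_i$ at the two crossings, we obtain $q^{2c+1}-q^{c+1}$, whose top term
comes from the diagonal. The two sums add up to $(1-q^c)(1-q^{c+1})$.

\medskip
\section{The faithfulness}

\begin{theorem}\label{FAITH}
Let $n\ge0$.

i) For every $f\ne1$ in $\Ga_n$, there are an arc $\al$ and a class $m\in M$ such
that
$$
\lan\al,m\ran=0,\qquad\lan\al,f(m)\ran\ne0.
$$
In particular, $\Ga_n$ acts faithfully on $M$.

ii) The same holds for every $\Ga_n$-invariant regular cover of $\cC$ which
covers $\tC$, for instance the maximal two-step nilpotent cover.
\end{theorem}

{\em Proof.} Choose the standard system of disjoint arcs
$\al_1,\ldots,\al_{n+2}$ cutting $S$ into a disc. The first two run from $p_0$ to
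$p_0$, and the others join $p_0$ to $p_1,\ldots,p_n$. Let $\be_i$ be a simple
loop crossing $\al_i$ once and missing the other arcs. The $\be_i$ form a free
basis of $\pi_1(S,x_0)$. With suitable orientations and numbering, the boundary
loop is
\begin{equation}\label{boundary}
\be_1\be_2\be_1^{-1}\be_2^{-1}\be_3\cdots\be_{n+2}.
\end{equation}
The reduced word of a loop missing $\al_j$ does not contain $\be_j^{\pm1}$.

Suppose that $\lan\al,m\ran=0$ always implies $\lan\al,f(m)\ran=0$. By
(\ref{natural}) and (\ref{disjoint}),
$$
\lan\al_j,[f(\be_i)]\ran=\lan\bar\al_j,[f(\be_i)]\ran=0\quad\hbox{for}\quad
j\ne i.
$$
By Theorem \ref{DETECT}, for each $j\ne i$ the loop $f(\be_i)$ is homotopic to a
loop missing $\al_j$. So its reduced word is a power of $\be_i$. Since $f$
induces an automorphism, $f(\be_i)=\be_i^{\pm1}$ in $\pi_1(S,x_0)$.

This substitution takes the reduced word (\ref{boundary}) to a reduced word. The
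two words must coincide, since $f$ fixes the boundary. Hence all the signs are
positive, and $f$ acts trivially on $\pi_1(S,x_0)$. The action of $\Ga_n$ on the
fundamental group based on the boundary is faithful, by the Alexander method
(\cite{FM}, Section 2.3). So $f=1$, which proves (i).

For a larger cover, the classes $[\be]$ and the pairing are defined in the same
way, and (\ref{natural}), (\ref{disjoint}) still hold. The new value of
$\lan\al,[\be]\ran$ maps to the old one under the homomorphism of group rings.
The classes $m$ used above have the form $[\be]$, so (ii) follows.
\sq

\begin{corollary}
Let $\Sigma$ be a compact connected oriented surface of genus one with finitely
many marked points.

i) If $\partial\Sigma\ne\emptyset$, then the mapping class group of $\Sigma$ acts
faithfully on the module $M$ for a suitable $n$.

ii) If $\partial\Sigma=\emptyset$, the same is true for a subgroup of finite
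index.
\end{corollary}

{\em Proof.} Glue a disc with two marked points to each boundary component but
one. This embeds the mapping class group of $\Sigma$ in some $\Ga_n$
(\cite{FM}, Theorem 3.18).

In (ii) we may assume that there are $n+1\ge1$ marked points, since the first
marked point does not change the group. The stabilizer of $p_0$ has finite index.
It is $\Ga_n/\lan\tau\ran$, where $\tau$ is the boundary twist (\cite{FM},
Proposition 3.19). The group $\Ga_0$ is the braid group on three strands.
Forgetting the marked points and abelianizing, we get a surjection $\Ga_n\to\Z$
sending $\tau$ to $12$. Its kernel maps isomorphically onto a subgroup of index
$12$ in $\Ga_n/\lan\tau\ran$.
\sq

{\bf One point is not enough.} Keeping $y=y_0$ fixed gives a homomorphism
$\pi_1(S,x_0)\to H$, which sends the positive loops around $p_1,\ldots,p_n$ to
$q$. So $\Ga_n$ also acts on $H_1(S,x_0;\Z[H])$. The braids supported in a
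standard disc containing $p_1,\ldots,p_n$ act there by the sum of the Burau
matrix and an identity matrix of size two. This action has a nontrivial kernel
for $n\ge5$ \cite{B1}.

\medskip
\section{Untwisted representations}

{\bf The Schr\"odinger representation.}
We follow the untwisting procedure of \cite{BPS}. Let $\rho$ be an irreducible
unitary representation of $H_\R$ on $W=L^2(\R^2)$ in which $q$ acts by a
transcendental number of modulus one. We make $W$ a right $\Z[H]$-module by
$v\cdot h=\rho(h)^{-1}v$.

The automorphism of $H$ defined by $f\in\Ga_n$ extends uniquely to $H_\R$ and
fixes the center. By the Stone--von Neumann theorem there is a unitary operator
$A_f$ on $W$, unique up to a scalar, such that
$$
A_f(v\cdot h)=(A_fv)\cdot f(h)\quad\hbox{for}\quad h\in H_\R.
$$
The operators $A_f\otimes f$ are well defined and bounded on
$$
W\otimes_{\Z[H]}M\ \simeq\ W^N,\qquad N=(n+2)(n+3).
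$$
They form a projective representation of $\Ga_n$.

\smallskip
{\bf Finite covers.}
Fix $h_1,\ldots,h_4\in H$ lying over a basis of $\La^2$. Every element of $H$ has
a unique expression $h_1^{c_1}\cdots h_4^{c_4}q^{c_5}$. For odd $k$, let $H^{(k)}$
be the subgroup generated by all $k$-th powers. As $k$ divides $\binom k2$, it
consists of the elements with all $c_i$ divisible by $k$. It is characteristic,
of index $k^5$. So $\Ga_n$ acts on
$$
M_k=H_2\bigl(\tC/H^{(k)},\,\tC_0/H^{(k)};\,\Z\bigr).
$$

\begin{theorem}
i) The projective representation of $\Ga_n$ on $W^N$ is faithful.

ii) The group $M_k$ is free abelian of rank $Nk^5$. Every $f\ne1$ in $\Ga_n$ acts
nontrivially on $M_k$ for all sufficiently large odd $k$.
\end{theorem}

{\em Proof.} First, $\Z[H]$ acts faithfully on $W$. Indeed, write an element
acting by zero as $\sum_u c_u(q)h_u$, where the $c_u$ are integral Laurent
polynomials and $h_u$ lies over $u\in\La^2$. Conjugation by $\rho(g)$ for
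$g\in H_\R$ multiplies the operator of $h_u$ by a character of $g$. These
characters are distinct, because the form (\ref{comm}) is nondegenerate. By their
linear independence, each $c_u(q)$ acts by zero. Since $q$ acts by a
transcendental number, $c_u=0$.

Let $f\ne1$, and take $\al,m$ from Theorem \ref{FAITH}. Suppose that
$A_f\otimes f$ is a scalar $\kappa$. Then $A_fv\otimes f(m)=\kappa\,v\otimes m$
for all $v\in W$. Applying the map
$v'\otimes m'\mapsto v'\cdot\lan\al,m'\ran$, we obtain
$$
(A_fv)\cdot\lan\al,f(m)\ran=\kappa\,v\cdot\lan\al,m\ran=0.
$$
So the nonzero element $\lan\al,f(m)\ran$ acts by zero on $W$. This contradiction
proves (i).

The relative singular chain complex of $(\tC,\tC_0)$ consists of free
$\Z[H]$-modules. By Proposition \ref{MODULE}, its only homology is the free
module $M$. Hence it is chain homotopy equivalent to $M$ placed in degree two,
and
$$
M_k=\Z[H/H^{(k)}]\otimes_{\Z[H]}M,
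$$
compatibly with the action of $\Ga_n$. This gives the rank.

Finally, choose $m\in M$ with $f(m)\ne m$. The coordinates of $f(m)-m$ in a basis
of $M$ involve finitely many elements of $H$. For large $k$ these elements are
distinct modulo $H^{(k)}$. Then the image of $f(m)-m$ in $M_k$ is nonzero.
\sq

\end{document}
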